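\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pn}{\mathbb{P}_n}

\title{Optimal Estimation of Log-Concave Totally Positive Distributions\\ from Continuous and Discrete Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of a density on $\R^d$ that is log-concave and multivariate totally positive of order two, with no restrictions on its smoothness, support or covariance matrix. For every $d\geq3$, we show that the minimax risk in the squared Hellinger distance is of exact order $n^{-4/(d+4)}$. Log-concavity alone does not permit a rate faster than $n^{-2/(d+1)}$. The maximum likelihood estimator is rate optimal for $d=3$, and it beats $n^{-2/(d+1)}$ for every $d\geq3$. We also find the minimax rate when some coordinates are recorded on grids of arbitrary sizes. That rate is exact except in one two-dimensional regime, where our bounds differ by a log factor.

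\medskip\noindent
\emph{Keywords:} shape constraints, log-concavity, total positivity, affiliation, minimax rates, bracketing entropy, discrete-continuous distribution, latent variables.
\end{abstract}

\section{Introduction}

Log-concavity is one of the main shape restrictions in multivariate density estimation. It holds for many standard families, is common in economic theory \citep{BB05}, and leads to a maximum likelihood estimator (MLE) without tuning parameters \citep{CSS10}. Since concave functions have roughly two derivatives, the minimax risk in the squared Hellinger distance was expected to be of order $n^{-4/(d+4)}$ \citep{SW10}. \citet{KS16} showed that this is false for $d\geq3$: the risk is at least of order $n^{-2/(d+1)}$, because the boundary of the support is harder to estimate than the values of the density inside it. The MLE attains this slower rate up to a log factor \citep{KS16,KDR19}.

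In many applications the variables are also positively dependent. The leading formalization is multivariate total positivity of order two, or MTP$_2$ \citep{KR80}, which is known in auction theory as affiliation \citep{MW82}. \citet{RSTU21} proposed to impose log-concavity and MTP$_2$ together, and studied the existence, uniqueness and computation of the resulting MLE. To our knowledge, the minimax rate for their class has remained unknown for $d\geq 3$, and the best available upper bound is the one inherited from the full log-concave class. The question settled here is whether total positivity improves that rate, and by how much.

There are three main results. First, for every $d\geq3$ the minimax risk over all log-concave MTP$_2$ densities is of order $n^{-4/(d+4)}$, with no log factors. Thus, total positivity restores the rate that was originally conjectured for log-concave densities. The sample size needed for Hellinger accuracy $\epsilon$ falls from at least $\epsilon^{-(d+1)}$ to $\epsilon^{-(d+4)/2}$. Second, the MLE of \citet{RSTU21} attains the optimal rate for $d=3$. For every $d\geq3$, it is polynomially faster than the minimax rate of the full log-concave class. Third, we obtain the minimax rate when some coordinates are observed only as ordered categories, with any numbers of categories.

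Our framework and the form of the general rate come from \citet{NP18}, who extended the univariate results of \citet{HT87} to mixed discrete-continuous distributions with H\"older smooth latent densities. Their key idea is to select a subset $J$ of the discrete coordinates over which no smoothing is done, to treat each value of these coordinates as a separate estimation problem, and to minimize the resulting rate over $J$. The minimum is shown to be sharp by perturbations that are aligned with the grid and whose bandwidths in $J$ are frozen at the width of a cell. We use both halves of this idea. They suit the present problem because both shape restrictions survive conditioning on a cell. What has to be replaced is the smoothness assumption, as our densities can jump across curved surfaces.

The replacement is geometric. We show that every level set of a log-concave MTP$_2$ density lies in an intersection of $d(d-1)/2$ cylinders with \emph{planar} convex bases, on which the log-density is still controlled. This step adapts the representation of sublattices in \citet{Topkis76}. We then show that such an intersection can be cut into simplices as economically as a planar convex set can. Hence, the boundary costs no more than it does in dimension two. The passage from simplices to entropy follows \citet{GW17}, and slicing a log-concave density by levels follows \citet{KS16}.

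Several other results are related. \citet{FGKS21} showed that for $d=3$ the unrestricted log-concave MLE reaches $n^{-4/7}$, up to log factors, at densities with sufficiently separated contours. \citet{XS21} obtained faster rates under symmetry restrictions on the contours. Neither condition follows from total positivity. \citet{HMRR20} derived rates for bivariate totally positive distributions that are not assumed to be log-concave, under boundedness and, in the continuous case, H\"older conditions.

Section \ref{sec:notation} sets up the model and lists the known results that we use. Lower bounds are in Section \ref{sec:lower} and upper bounds are in Section \ref{sec:upper}. Section \ref{sec:future} describes what is left open. Auxiliary lemmas are proved in the Appendix.

\section{Preliminaries and Notation}
\label{sec:notation}

Let $\F_d$ be the set of probability densities $f$ on $\R^d$ such that $\log f:\R^d\to[-\infty,\infty)$ is concave and
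\begin{equation}
\label{eq:mtp}
f(z\vee z')\,f(z\wedge z')\geq f(z)\,f(z')\quad\text{for all } z,z'\in\R^d,
\end{equation}
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Inequality \eqref{eq:mtp} is the MTP$_2$ property.

Let $d=d_y+d_x$. A latent vector $Z=(\tilde Y,X)\in[0,1]^{d_y}\times\R^{d_x}$ has a density $f\in\F_d$. We observe $n$ independent copies of $(Y,X)$, where $Y_i=\lfloor N_i\tilde Y_i\rfloor$. The integers $N_i\geq2$ are known and may depend on $n$. With respect to the product of the counting and Lebesgue measures, $(Y,X)$ has the density
\begin{equation}
\label{eq:p}
p(y,x)=\int_{A_y}f(\tilde y,x)\,d\tilde y,\qquad A_y=\prod_{i=1}^{d_y}\Big[\frac{y_i}{N_i},\frac{y_i+1}{N_i}\Big).
\end{equation}
The set of all such $p$ is denoted by $\mathcal P$. For $d_y=0$ the data are continuous and $\mathcal P=\F_d$.

The Hellinger distance $d_H(p,p')=\|\sqrt p-\sqrt{p'}\|_2$ satisfies $d_H^2\leq\|p-p'\|_1\leq2d_H$. It is invariant under invertible affine maps. Neither $d_H$ nor the Kullback--Leibler divergence $KL$ increases under the map $f\mapsto p$. The minimax risk is
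\[
R_n=\inf_{\hat p}\sup_{p\in\mathcal P}E\,d_H^2(\hat p,p).
\]

For $M>1$, let $\F_d^M$ be the set of densities that are images of members of $\F_d$ under invertible affine maps, have a mean of norm at most $M$, and have a covariance matrix with eigenvalues in $[1/M,M]$. A bracket $[l,u]$ is the set of functions lying between $l$ and $u$, and its size is $\|u-l\|_2$. We write $H(\epsilon,\F_d^M)$ for the log of the smallest number of brackets of size at most $\epsilon$ that cover $\{\sqrt f:f\in\F_d^M\}$.

The symbol $|\cdot|$ denotes the Euclidean norm of a vector, the volume of a subset of a Euclidean space, or the cardinality of a finite set. A convex body is a compact convex set with nonempty interior, and $B(r)$ is the closed ball of radius $r$ around the origin. Positive constants $c,C$ and the constants in $\lesssim$ and $\asymp$ depend only on $d$, and on $M$ when $\F_d^M$ is involved.

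We use the following known results.
\begin{enumerate}
\item[(F1)] Products of log-concave MTP$_2$ functions are log-concave and MTP$_2$. Both properties are preserved when some coordinates are integrated out \citep{Prekopa73,KR80}.
\item[(F2)] Every log-concave density on $\R^d$ with mean zero and identity covariance matrix satisfies $f(z)\leq Ce^{-c|z|}$ for all $z$, and $f(z)\geq c$ for $|z|\leq1/9$ \citep{LV07,KS16}.
\item[(F3)] For a simplex $\Delta\subset\R^d$ and $0<u<1$, the convex functions from $\Delta$ to $[0,1]$ are covered by $\exp(Cu^{-d/2})$ brackets of size at most $u|\Delta|^{1/2}$ \citep{GW17}.
\item[(F4)] For $0<\delta\leq R$, any family of compact convex subsets of a planar disc of radius $R$ contains a $\delta$-net in the Hausdorff distance with log cardinality at most $C(R/\delta)^{1/2}$ \citep{Dudley74,Bronshtein76}.
\item[(F5)] For any finite set $\mathcal M$ of densities there is an estimator $\hat p$, based on $n$ observations, such that for every data generating density $p$,
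\[
E\,d_H^2(\hat p,p)\lesssim\min_{p'\in\mathcal M}d_H^2(p',p)+(1+\log|\mathcal M|)/n
\]
\citep{Birge06}.
\item[(F6)] For $0<\epsilon\leq1$, $H(\epsilon,\F_1^M)\lesssim\epsilon^{-1/2}$ and $H(\epsilon,\F_2^M)\lesssim\epsilon^{-1}\log^{3/2}(e/\epsilon)$. \citet[Theorem 4]{KS16} prove this for log-concave densities with mean and covariance in a fixed neighborhood of $(0,I)$. Finitely many affine images of their class cover $\F_d^M$.
\end{enumerate}

\section{Lower Bounds on Estimation Rates}
\label{sec:lower}

For $J\subset\{1,\dots,d_y\}$, let $J^c=\{1,\dots,d\}\setminus J$ and $N_J=\prod_{i\in J}N_i$, with $N_\emptyset=1$. Define
\begin{equation}
\label{eq:Gamma}
\Gamma_n=\min_{J\subset\{1,\dots,d_y\}}\left[\frac{N_J}{n}\right]^{2/(|J^c|+4)}.
\end{equation}
The choice $J=\emptyset$ shows that $\Gamma_n\leq1$.

\begin{theorem}
\label{th:lower}
For all $n$ and $N_1,\dots,N_{d_y}$,
\[
\inf_{\hat p}\sup_{p\in\mathcal P}E\|\hat p-p\|_1\gtrsim\Gamma_n
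\qquad\text{and}\qquad R_n\gtrsim\Gamma_n^2.
\]
\end{theorem}

Expression \eqref{eq:Gamma} is the rate of \citet{NP18} with smoothness two in every coordinate. The term indexed by $J$ corresponds to $N_J$ separate problems of dimension $|J^c|$, each with $n/N_J$ observations. For example, with three continuous coordinates and one discrete coordinate, $\Gamma_n^2=\min\{(N_1/n)^{4/7},n^{-1/2}\}$. Pooling information across categories then becomes useful once $N_1$ exceeds $n^{1/8}$.

We describe the hypotheses here and verify their properties in Appendix \ref{app:lower}. The construction is that of \citet{NP18}, with the uniform baseline replaced by one that satisfies both shape restrictions strictly. We combine it with Assouad's lemma, in which $\rho$ denotes the Hamming distance.

\begin{lemma}
\label{lm:assouad}
(Theorem 2.12 in \citealp{Tsybakov09}, and Pinsker's inequality.) Let $P_w$, $w\in\{0,1\}^{\bar m}$, be probability measures with $KL(P_w,P_{w'})\leq1/2$ whenever $\rho(w,w')=1$. Then $\max_wE_w\rho(\hat w,w)\geq\bar m/4$ for every estimator $\hat w$.
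\end{lemma}

For a continuous coordinate, let $t_i=h_i=\Gamma_n^{1/2}$. For a discrete coordinate, let
\[
t_i=\max\{\Gamma_n^{1/2},1/N_i\},\qquad h_i=\frac{2}{N_i}\max\{1,\lfloor t_iN_i/2\rfloor\},
\]
so that $h_i$ spans an even number of cells. Starting from the origin, place in $[0,1]^d$ a grid of $\bar m=\prod_i\lfloor1/h_i\rfloor$ boxes with side lengths $h_1,\dots,h_d$. Denote their centers by $c^r$ and their common volume by $v=\prod_ih_i$.

Fix a nonzero odd $C^\infty$ function $g$ that is supported in $[-1/2,1/2]$ and is nonnegative on $[0,1/2]$. Let $f_*$ be the density on $[0,1]^d$ proportional to $\exp(-z^\top\Omega z/2)$, where $\Omega$ has diagonal entries $d$ and off-diagonal entries $-1$. For a small constant $\kappa>0$ and $w\in\{0,1\}^{\bar m}$, set
\[
g_r(z)=\Gamma_n\prod_{i=1}^dg\Big(\frac{z_i-c_i^r}{h_i}\Big),\qquad f_w=f_*+\kappa\sum_{r=1}^{\bar m}w_rg_r,
\]
and let $p_w$ be obtained from $f_w$ by \eqref{eq:p}.

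Lemma \ref{lm:member} shows that $p_w\in\mathcal P$. By Lemma \ref{lm:dist}, the distributions of the sample satisfy the condition of Lemma \ref{lm:assouad}, and $\|p_w-p_{w'}\|_1\asymp\Gamma_nv\rho(w,w')$. Given $\hat p$, let $\hat w$ minimize $\|\hat p-p_w\|_1$. Then
\[
\max_wE_w\|\hat p-p_w\|_1\geq\tfrac12\max_wE_w\|p_{\hat w}-p_w\|_1\gtrsim\Gamma_nv\bar m\gtrsim\Gamma_n,
\]
where the last step uses Lemma \ref{lm:band}. The bound on $R_n$ follows from $\|\hat p-p\|_1\leq2d_H(\hat p,p)$ and Jensen's inequality. This proves Theorem \ref{th:lower}.

\section{Upper Bounds on Estimation Rates}
\label{sec:upper}

\subsection{Minimax Rates and Maximum Likelihood}

Let $L_s(n)=1$ for $s\neq2$, and let $L_2(n)=\log(en)$.

\begin{theorem}
\label{th:upper}
For every $J\subset\{1,\dots,d_y\}$ there is an estimator $\hat p$ such that
\[
\sup_{p\in\mathcal P}E\,d_H^2(\hat p,p)\lesssim\left[\frac{N_J}{n}\right]^{4/(|J^c|+4)}L_{|J^c|}(n).
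\]
\end{theorem}

The minimizing set in \eqref{eq:Gamma} depends only on known quantities. Hence, Theorems \ref{th:lower} and \ref{th:upper} imply the following.

\begin{corollary}
\label{cl:main}
If the minimum in \eqref{eq:Gamma} is attained at a set with $|J^c|\neq2$, then $R_n\asymp\Gamma_n^2$. This is always so when $d_x\geq3$. In particular, for $d\geq3$,
\[
\inf_{\hat f}\sup_{f\in\F_d}E\,d_H^2(\hat f,f)\asymp n^{-4/(d+4)}.
\]
In the remaining case, $\Gamma_n^2\lesssim R_n\lesssim\Gamma_n^2\log(en)$.
\end{corollary}

The estimator in Theorem \ref{th:upper} selects an element of a large finite set and is not meant for computation. The next result covers the MLE over $\F_d$.

\begin{theorem}
\label{th:mle}
Let $d\geq3$ and $n\geq2$, and let $Z_1,\dots,Z_n$ be a sample from $f_0\in\F_d$. Suppose that $\hat f\in\F_d$ satisfies $\prod_k\hat f(Z_k)\geq\prod_kf_0(Z_k)$ almost surely. Then, uniformly in $f_0$,
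\[
E\,d_H^2(\hat f,f_0)\lesssim
\begin{cases}
n^{-4/7}&\text{if }d=3,\\
n^{-1/2}\log n&\text{if }d=4,\\
n^{-2/d}&\text{if }d\geq5.
\end{cases}
\]
\end{theorem}

Each of these rates is polynomially faster than $n^{-2/(d+1)}$. For continuous data, the proofs of both theorems apply without change to the larger class of all invertible affine images of members of $\F_d$. The coordinate system in which the density is totally positive therefore need not be known.

\subsection{Entropy Bound}

Both upper bounds rest on the following theorem. For the full log-concave class, the corresponding entropy is at least of order $\epsilon^{-(d-1)}$ \citep{KS16}.

\begin{theorem}
\label{th:entropy}
For $d\geq3$, $M>1$ and $0<\epsilon\leq1$, we have $H(\epsilon,\F_d^M)\lesssim\epsilon^{-d/2}$.
\end{theorem}

The proof uses the following class of sets, which is closed under invertible affine maps.

\begin{definition}
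A set $S\subset\R^d$ is cylindrical if $S=\bigcap_{l=1}^mG_l^{-1}(Q_l)$, where $m=d(d-1)/2$, the maps $G_l:\R^d\to\R^2$ are linear and onto, and the sets $Q_l\subset\R^2$ are convex. A cylindrical body is a cylindrical set that is a convex body.
\end{definition}

Three facts about these sets are proved in Appendix \ref{app:geometry}. Lemma \ref{lm:lattice} places a cylindrical set between two level sets of the density. Lemma \ref{lm:dictionary} approximates cylindrical sets from a small finite family. Lemma \ref{lm:convex} shows that bounded convex functions on a cylindrical body have the same order of entropy as on a simplex.

\begin{proof}[Proof of Theorem \ref{th:entropy}]
By (F2), every $f\in\F_d^M$ is bounded below by a constant on a ball of constant radius around its mean. After halving the radius, the center can be taken from a fixed finite set. It suffices to treat each center separately, and we translate it to the origin. There are then constants $a$, $t_0$ and $r\leq1$ such that the convex function $\varphi=\log(a/f)$ satisfies
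\[
\varphi(z)\geq c|z|\ \text{ for all }z,\qquad \varphi\leq t_0\ \text{ on }B(r).
\]
For $t=1,2,\dots$, define
\[
\psi_t(u)=\frac12\int_{t-1}^te^{-s/2}\,1\{s\geq u\}\,ds,\qquad\text{so that}\qquad\sqrt f=\sqrt a\sum_{t\geq1}\psi_t(\varphi).
\]
The function $\psi_t$ is nonnegative and nonincreasing, and it vanishes on $[t,\infty]$. Its supremum and its Lipschitz constant are at most $e^{-t/2}$.

We claim that for every $t$ and $\delta>0$ the functions $\psi_t(\varphi)$ can be covered by nonnegative brackets with
\begin{equation}
\label{eq:level}
\text{size}\lesssim t^{1+d/2}e^{-t/2}\delta,\qquad\text{log cardinality}\lesssim t^{1/2}\delta^{-d/2}.
\end{equation}
For $\delta>1$, the single bracket $[0,e^{-t/2}1_{B(Ct)}]$ suffices. Let $\delta\leq1$. Lemma \ref{lm:lattice} gives a cylindrical set $S$ with
\[
\{\varphi\leq t+t_0\}\subset S\subset\{\varphi\leq d^2(t+t_0)\}.
\]
Thus, $B(r)\subset S\subset B(Ct)$, $0\leq\varphi\leq Ct$ on $S$, and $\psi_t(\varphi)=0$ outside $S$. Apply Lemma \ref{lm:dictionary} with $\eta=\delta^2/10$. It gives a cylindrical body $P$, from a fixed family of log cardinality $\lesssim t^{1/2}/\delta$, such that
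\[
P^-=(1-4\eta)P\ \subset\ S\ \subset\ (1+3\eta)P=P^+.
\]
It follows that $|P^-|\lesssim t^d$ and $|P^+\setminus P^-|\lesssim t^d\delta^2$.

Fix $P$. On $P^-$, Lemma \ref{lm:convex} places $\varphi$ in one of $\exp(C\delta^{-d/2})$ brackets $[l,u]$ of size $\lesssim t^{1+d/2}\delta$. We bracket $\psi_t(\varphi)$ by $[\psi_t(u),\psi_t(l)]$ on $P^-$, by $[0,e^{-t/2}]$ on $P^+\setminus P^-$, and by $[0,0]$ elsewhere. Since $\delta^{-1}\leq\delta^{-d/2}$, this proves \eqref{eq:level}.

Now take $\delta=\epsilon e^{t/4}$ at level $t$ and add the brackets over $t$. The resulting brackets for $\sqrt f$ have size $\lesssim\epsilon\sum_tt^{1+d/2}e^{-t/4}$, and their log cardinality is $\lesssim\epsilon^{-d/2}\sum_tt^{1/2}e^{-td/8}$. Both series converge, and rescaling $\epsilon$ by a constant completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

The case $J=\emptyset$ is Lemma \ref{lm:unsplit} in Appendix \ref{app:rounding}, applied after multiplying each $\tilde Y_i$ by $N_i$. That lemma gives the risk bound $Cn^{-4/(d+4)}L_d(n)$ with a constant that does not depend on the grid. We reduce a general $J$ to this case.

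We may assume that $N_J\leq n$, since $d_H^2\leq2$. Let $s=|J^c|$, let $\pi$ be the probability mass function of $Y_J$, and let $\hat\pi$ be the vector of empirical frequencies. Then
\begin{equation}
\label{eq:freq}
E\,d_H^2(\hat\pi,\pi)\leq\sum_{y_J:\pi(y_J)>0}\frac{E[\hat\pi(y_J)-\pi(y_J)]^2}{\pi(y_J)}\leq\frac{N_J}{n}.
\end{equation}
This proves the theorem for $s=0$.

Let $s\geq1$ and $\gamma=4/(s+4)$. The indicator of a box is log-concave and MTP$_2$. Therefore, by (F1), the conditional density of $Z_{J^c}$ given $Y_J=y_J$ belongs to $\F_s$ whenever $\pi(y_J)>0$. Condition on the observed values of $Y_J$. The $n(y_J)$ observations with $Y_J=y_J$ then form a random sample from $p(\cdot|y_J)$. Lemma \ref{lm:unsplit} gives an estimator $\hat p(\cdot|y_J)$ with conditional risk $\lesssim[1+n(y_J)]^{-\gamma}L_s(n)$. If $n(y_J)=0$, any density has this property.

Let $\hat p=\hat\pi(y_J)\hat p(\cdot|y_J)$. By the triangle inequality,
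\[
d_H^2(\hat p,p)\leq2d_H^2(\hat\pi,\pi)+2\sum_{y_J}\pi(y_J)\,d_H^2\big(\hat p(\cdot|y_J),p(\cdot|y_J)\big).
\]
Since $n(y_J)$ is binomial, $E[1+n(y_J)]^{-1}\leq1/[n\pi(y_J)]$. Inequality \eqref{eq:freq} and two applications of Jensen's inequality give
\[
E\,d_H^2(\hat p,p)\lesssim\frac{N_J}{n}+L_s(n)\,n^{-\gamma}\sum_{y_J}\pi(y_J)^{1-\gamma}\lesssim\left[\frac{N_J}{n}\right]^\gamma L_s(n).\qquad\qed
\]

\subsection{Proof of Theorem \ref{th:mle}}

Apply to the data, $f_0$ and $\hat f$ the affine map that gives $f_0$ mean zero and identity covariance matrix. Lemma \ref{lm:mlemoments} shows that, for a constant $M$, we then have $\hat f\in\F_d^M$ with probability at least $1-C/n$.

Theorem 1 of \citet{WS95} provides positive constants $c_1,\dots,c_4$ with the following property. If
\begin{equation}
\label{eq:ws}
\int_{\epsilon^2/2^8}^{\sqrt2\epsilon}H^{1/2}(u/c_3,\F_d^M)\,du\leq c_4\sqrt n\,\epsilon^2,
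\end{equation}
then, outside an event of probability at most $4e^{-c_2n\epsilon^2}$, every $f\in\F_d^M$ with $d_H(f,f_0)\geq\epsilon$ satisfies $\prod_kf(Z_k)/f_0(Z_k)<e^{-c_1n\epsilon^2}$. Under \eqref{eq:ws} we therefore have
\[
E\,d_H^2(\hat f,f_0)\leq\epsilon^2+8e^{-c_2n\epsilon^2}+C/n.
\]
By Theorem \ref{th:entropy}, for $\epsilon\leq1$ the integral in \eqref{eq:ws} is at most a constant times $\epsilon^{1/4}$ for $d=3$, $\log(e/\epsilon)$ for $d=4$, and $\epsilon^{2-d/2}$ for $d\geq5$. Hence, for all large $n$, \eqref{eq:ws} holds when $\epsilon^2$ is a sufficiently large multiple of the claimed rate. The remaining values of $n$ are covered by $d_H^2\leq2$. \qed

\section{Future Work}
\label{sec:future}

We have not determined the exact log factor when the optimal $J$ leaves exactly two coordinates, a case that includes bivariate continuous data. We also do not know whether the bounds in Theorem \ref{th:mle} are sharp for $d\geq4$. The results of \citet{KGGS24} on convex regression suggest that the MLE may be suboptimal for $d\geq5$. It would then be useful to find a computationally practical estimator that attains the rate in Corollary \ref{cl:main}.

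\begin{thebibliography}{99}\small
\bibitem[Bagnoli and Bergstrom(2005)]{BB05} Bagnoli, M. and T. Bergstrom (2005): Log-concave probability and its applications. \emph{Economic Theory}, 26, 445--469.
\bibitem[Birg\'e(2006)]{Birge06} Birg\'e, L. (2006): Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42, 273--325.
\bibitem[Bronshtein(1976)]{Bronshtein76} Bronshtein, E. M. (1976): $\epsilon$-entropy of convex sets and functions. \emph{Siberian Math. J.}, 17, 393--398.
\bibitem[Cule et al.(2010)]{CSS10} Cule, M., R. Samworth, and M. Stewart (2010): Maximum likelihood estimation of a multi-dimensional log-concave density. \emph{J. R. Stat. Soc. B}, 72, 545--607.
\bibitem[Dudley(1974)]{Dudley74} Dudley, R. M. (1974): Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory}, 10, 227--236.
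\bibitem[Feng et al.(2021)]{FGKS21} Feng, O. Y., A. Guntuboyina, A. K. H. Kim, and R. J. Samworth (2021): Adaptation in multivariate log-concave density estimation. \emph{Ann. Statist.}, 49, 129--153.
\bibitem[Gao and Wellner(2017)]{GW17} Gao, F. and J. A. Wellner (2017): Entropy of convex functions on $\R^d$. \emph{Constr. Approx.}, 46, 565--592.
\bibitem[Hall and Titterington(1987)]{HT87} Hall, P. and D. M. Titterington (1987): On smoothing sparse multinomial data. \emph{Austral. J. Statist.}, 29, 19--37.
\bibitem[H\"utter et al.(2020)]{HMRR20} H\"utter, J.-C., C. Mao, P. Rigollet, and E. Robeva (2020): Optimal rates for estimation of two-dimensional totally positive distributions. \emph{Electron. J. Statist.}, 14, 2600--2652.
\bibitem[Karlin and Rinott(1980)]{KR80} Karlin, S. and Y. Rinott (1980): Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. \emph{J. Multivariate Anal.}, 10, 467--498.
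\bibitem[Kim and Samworth(2016)]{KS16} Kim, A. K. H. and R. J. Samworth (2016): Global rates of convergence in log-concave density estimation. \emph{Ann. Statist.}, 44, 2756--2779.
\bibitem[Kur et al.(2019)]{KDR19} Kur, G., Y. Dagan, and A. Rakhlin (2019): Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.
\bibitem[Kur et al.(2020)]{KGGS24} Kur, G., F. Gao, A. Guntuboyina, and B. Sen (2020): Convex regression in multidimensions: suboptimality of least squares estimators. arXiv:2006.02044.
\bibitem[Lov\'asz and Vempala(2007)]{LV07} Lov\'asz, L. and S. Vempala (2007): The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 30, 307--358.
\bibitem[Milgrom and Weber(1982)]{MW82} Milgrom, P. R. and R. J. Weber (1982): A theory of auctions and competitive bidding. \emph{Econometrica}, 50, 1089--1122.
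\bibitem[Norets and Pelenis(2018)]{NP18} Norets, A. and J. Pelenis (2018): Adaptive Bayesian estimation of mixed discrete-continuous distributions under smoothness and sparsity. arXiv:1806.07484.
\bibitem[Pr\'ekopa(1973)]{Prekopa73} Pr\'ekopa, A. (1973): On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34, 335--343.
\bibitem[Robeva et al.(2021)]{RSTU21} Robeva, E., B. Sturmfels, N. Tran, and C. Uhler (2021): Maximum likelihood estimation for totally positive log-concave densities. \emph{Scand. J. Statist.}, 48, 817--844.
\bibitem[Seregin and Wellner(2010)]{SW10} Seregin, A. and J. A. Wellner (2010): Nonparametric estimation of multivariate convex-transformed densities. \emph{Ann. Statist.}, 38, 3751--3781.
\bibitem[Topkis(1976)]{Topkis76} Topkis, D. M. (1976): The structure of sublattices of the product of $n$ lattices. \emph{Pacific J. Math.}, 65, 525--532.
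\bibitem[Tsybakov(2009)]{Tsybakov09} Tsybakov, A. B. (2009): \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem[Wong and Shen(1995)]{WS95} Wong, W. H. and X. Shen (1995): Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.}, 23, 339--362.
\bibitem[Xu and Samworth(2021)]{XS21} Xu, M. and R. J. Samworth (2021): High-dimensional nonparametric density estimation via symmetry and shape constraints. \emph{Ann. Statist.}, 49, 356--382.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proofs and Auxiliary Results for Lower Bounds}
\label{app:lower}

\begin{lemma}
\label{lm:band}
The bandwidths satisfy $\Gamma_n^{1/2}/2\leq h_i\leq1$, $\ n\Gamma_n^2v\leq2^d$, and $\bar mv\geq2^{-d}$.
\end{lemma}

\begin{proof}
Definition \eqref{eq:Gamma} says that $n\Gamma_n^2\leq N_J\Gamma_n^{-|J^c|/2}$ for every $J$, with equality for a minimizer. Therefore,
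\[
n\Gamma_n^2=\min_JN_J\Gamma_n^{-|J^c|/2}=\Gamma_n^{-d_x/2}\prod_{i\leq d_y}\min\{N_i,\Gamma_n^{-1/2}\}=\prod_{i=1}^dt_i^{-1}.
\]
Consider a discrete coordinate. If $t_iN_i\geq2$, then $t_i/2\leq h_i\leq t_i$. Otherwise $1\leq t_iN_i<2$, and $h_i=2/N_i\in(t_i,2t_i]$. Hence $t_i/2\leq h_i\leq\min\{2t_i,1\}$ for all $i$, which gives the first two claims. The third follows from $h_i\lfloor1/h_i\rfloor\geq1/2$.
\end{proof}

\begin{lemma}
\label{lm:member}
If $\kappa$ is a sufficiently small constant, then $f_w\in\F_d$ and $f_w\geq c$ on $[0,1]^d$ for all $w$.
\end{lemma}

\begin{proof}
Each $g_r$ integrates to zero, and the $g_r$ vanish outside boxes with disjoint interiors. Since $h_i\geq\Gamma_n^{1/2}/2$, the function $\sum_rw_rg_r$ and its derivatives of orders one and two are bounded by a constant. The density $f_*$ is smooth and bounded away from zero on the cube. Thus, for small $\kappa$, $f_w$ is a density, $f_w\geq c$ on the cube, and the entries of the Hessian of $\log f_w$ differ from those of $-\Omega$ by at most $C\kappa$.

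The eigenvalues of $\Omega$ are at least $1$, and its off-diagonal entries equal $-1$. For small $\kappa$, the Hessian is therefore negative definite and has positive off-diagonal entries. The first property gives log-concavity. The second gives \eqref{eq:mtp} for $z,z'\in[0,1]^d$. For other $z,z'$, the right side of \eqref{eq:mtp} is zero.
\end{proof}

\begin{lemma}
\label{lm:dist}
If $\kappa$ is a sufficiently small constant, then $\|p_w-p_{w'}\|_1=\kappa\|g\|_1^d\,\Gamma_nv\rho(w,w')$, and $nKL(p_w,p_{w'})\leq1/2$ whenever $\rho(w,w')=1$.
\end{lemma}

\begin{proof}
In every discrete coordinate, the endpoints and midpoints of the sides of the boxes are multiples of $1/N_i$. Hence, for fixed $(y,x)$, the function $(f_w-f_{w'})(\cdot,x)$ does not change sign on $A_y$. It follows that $\|p_w-p_{w'}\|_1=\|f_w-f_{w'}\|_1$, which is the stated value. If $\rho(w,w')=1$, Lemmas \ref{lm:band} and \ref{lm:member} give
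\[
nKL(p_w,p_{w'})\leq n\int_{[0,1]^d}\frac{(f_w-f_{w'})^2}{f_{w'}}\lesssim\kappa^2n\Gamma_n^2v\leq2^d\kappa^2.\qedhere
\]
\end{proof}

\subsection{Proofs and Auxiliary Results for Upper Bounds}

\subsubsection{Cylindrical Sets}
\label{app:geometry}

Throughout this part, $d\geq3$.

\begin{lemma}
\label{lm:lattice}
Let $f$ be the image of a member of $\F_d$ under an invertible affine map. Let $a\geq\sup f$ and $\varphi=\log(a/f)$. For every $t>0$ there is a cylindrical set $S$ with $\{\varphi\leq t\}\subset S\subset\{\varphi\leq d^2t\}$.
\end{lemma}

\begin{proof}
The claim is affine invariant, so let $f\in\F_d$. Since $\varphi\geq0$, inequality \eqref{eq:mtp} implies
\begin{equation}
\label{eq:subadd}
\max\{\varphi(z\vee z'),\varphi(z\wedge z')\}\leq\varphi(z)+\varphi(z').
\end{equation}
Let $K=\{\varphi\leq t\}$. For $1\leq i,j\leq d$, including $i=j$, define
\[
S_{ij}=\{z:\ \text{there is }b\in K\text{ with }b_i\geq z_i\text{ and }b_j\leq z_j\},\qquad S=\bigcap_{i,j}S_{ij}.
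\]
Clearly $K\subset S$. Each $S_{ij}$ is convex because $K$ is, and membership in it depends only on $(z_i,z_j)$. Grouping $S_{ij},S_{ji},S_{ii},S_{jj}$ for each pair $i<j$ shows that $S$ is cylindrical.

Let $z\in S$, and let $b^{ij}\in K$ be a point that certifies $z\in S_{ij}$. Put $b^i=\bigwedge_{j=1}^db^{ij}$. Then $b^i_j\leq b^{ij}_j\leq z_j$ for every $j$, and $b^i_i=\min_jb^{ij}_i\geq z_i$. Thus $b^i\leq z$ with equality in coordinate $i$, and so $z=\bigvee_{i=1}^db^i$. Repeated use of \eqref{eq:subadd} gives $\varphi(z)\leq\sum_{i,j}\varphi(b^{ij})\leq d^2t$.
\end{proof}

\begin{lemma}
\label{lm:dictionary}
Let $0<r\leq R$ and $0<\eta\leq1/10$. There is a family of cylindrical bodies, of log cardinality at most $C(R/(r\eta))^{1/2}$, with the following property. For every cylindrical set $S$ with $B(r)\subset S\subset B(R)$, some member $P$ satisfies $(1-4\eta)P\subset S\subset(1+3\eta)P$.
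\end{lemma}

\begin{proof}
Since $S$ has an interior point, its closure $\bar S$ is cylindrical. In its representation we may take $G_l$ with orthonormal rows and $Q_l=G_l\bar S$. Then $Q_l$ lies between the discs of radii $r$ and $R$. Write $\|z\|_K=\inf\{\lambda>0:z\in\lambda K\}$ for the gauge of a set $K$. We have $\|z\|_{\bar S}=\max_l\|G_lz\|_{Q_l}$ and $\|z\|_{\bar S}\geq|z|/R$.

Choose $G_l'$ within operator norm $\eta r/R$ of $G_l$, from a fixed net of matrices with orthonormal rows. Choose $Q_l'$ within Hausdorff distance $\eta r$ of $Q_l$, from a fixed net of convex bodies lying between the two discs. By (F4), the log of the number of choices is at most $C(R/(r\eta))^{1/2}$. Let $P=\bigcap_lG_l'^{-1}(Q_l')$.

The gauge of $Q_l$ is $(1/r)$-Lipschitz, so
\[
\big|\|G_l'z\|_{Q_l}-\|G_lz\|_{Q_l}\big|\leq\eta|z|/R\leq\eta\|z\|_{\bar S}.
\]
Also, $Q_l\subset(1+\eta)Q_l'$ and $Q_l'\subset(1+\eta)Q_l$. Hence,
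\[
\frac{1-\eta}{1+\eta}\,\|z\|_{\bar S}\leq\|z\|_P\leq(1+\eta)^2\|z\|_{\bar S}.
\]
This shows that $P$ is a convex body and that $S\subset(1+3\eta)P$. It also shows that $(1-4\eta)P$ lies in the interior of $\bar S$, which is contained in $S$. The family consists of all bodies $P$ obtained in this way.
\end{proof}

The next lemma uses the polygonal approximation of \citet{Dudley74}.

\begin{lemma}
\label{lm:planar}
Let $\theta>1/3$. Every planar convex body $Q$ is covered, up to a null set, by countably many triangles $T_j\subset Q$ with $\sum_j|T_j|^\theta\leq C_\theta|Q|^\theta$.
\end{lemma}

\begin{proof}
By affine invariance and John's theorem, we may assume that $Q$ lies between the discs of radii $1$ and $2$ around the origin. For $|u|=3$, let $q(u)$ be the point of $Q$ nearest to $u$, and let $\nu(u)=(u-q(u))/|u-q(u)|$. Then $\nu(u)$ is an outer normal to $Q$ at $q(u)$. The maps $q$ and $u\mapsto u-q(u)$ are $1$-Lipschitz, and $|u-q(u)|\geq1$, so $\nu$ is $2$-Lipschitz. As $u$ runs around the circle, $q(u)$ runs monotonically around the boundary of $Q$.

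For $k\geq2$, divide the circle into $2^k$ equal arcs by successive bisection. Let $Q^k$ be the convex hull of the images of their endpoints under $q$. If $u$ and $u'$ lie on the same arc, then $|q(u)-q(u')|\lesssim2^{-k}$ and
\[
0\leq\nu(u)^\top(q(u)-q(u'))\leq(\nu(u)-\nu(u'))^\top(q(u)-q(u'))\lesssim4^{-k}.
\]
The convex hull of the image of an arc thus lies in a rectangle of area $\lesssim8^{-k}$. These $2^k$ hulls cover $Q\setminus Q^k$, so $|Q\setminus Q^k|\to0$. The set $Q^{k+1}\setminus Q^k$ is covered by at most $2^k$ triangles, one in each hull, and $Q^2$ is a union of at most two triangles. For all these triangles together,
\[
\sum_j|T_j|^\theta\leq C^\theta\Big(2+\sum_{k\geq2}2^k8^{-k\theta}\Big)<\infty.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lm:simplices}
Let $\theta=d/(d+4)$. Every cylindrical body $P$ is covered, up to a null set, by countably many simplices $\Delta_j\subset P$ with $\sum_j|\Delta_j|^\theta\lesssim|P|^\theta$.
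\end{lemma}

\begin{proof}
We first note that for a convex body $K\subset\R^d$, a linear map $G$ onto $\R^2$, and a triangle $T$,
\begin{equation}
\label{eq:marginal}
\frac{|K\cap G^{-1}(T)|}{|K|}\lesssim\frac{|T|}{|GK|}.
\end{equation}
Both ratios are unchanged by affine changes of coordinates in $\R^d$ and $\R^2$. By John's theorem we may therefore assume that $B(1)\subset K\subset B(d)$ and that $G$ has orthonormal rows. Then $|K\cap G^{-1}(T)|\leq(2d)^{d-2}|T|$, $|K|\geq|B(1)|$ and $|GK|\leq\pi d^2$, which proves \eqref{eq:marginal}.

Let $G_1,\dots,G_m$ be the maps in the representation of $P$. Say that a convex body is of stage $l$ if it equals $\bigcap_kG_k^{-1}(Q_k)$, where all $Q_k$ are convex and $Q_1,\dots,Q_l$ are triangles. The body $P$ is of stage $0$.

Let $K$ be of stage $l-1$. Since $d\geq3$, we have $\theta>1/3$. Apply Lemma \ref{lm:planar} to the projection $G_lK$ of this particular body, and put $K_j=K\cap G_l^{-1}(T_j)$. Since $T_j\subset G_lK\subset Q_l$, the set $K_j$ is obtained from $K$ by replacing $Q_l$ with $T_j$. So each $K_j$ is either of stage $l$ or a null set, which we discard. The $K_j$ cover $K$ up to a null set, and by \eqref{eq:marginal},
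\[
\sum_j|K_j|^\theta\lesssim|K|^\theta\sum_j\left(\frac{|T_j|}{|G_lK|}\right)^\theta\lesssim|K|^\theta.
\]

After $m$ rounds, $P$ is covered up to a null set by bodies of stage $m$, and the sum of their volumes to the power $\theta$ is at most $C^m|P|^\theta$. Each of these bodies is a polytope with at most $3m$ facets. It can therefore be triangulated into a number of simplices that is bounded in terms of $d$.
\end{proof}

\begin{lemma}
\label{lm:convex}
For a cylindrical body $P$ and $\delta>0$, the convex functions from $P$ to $[0,1]$ are covered by $\exp(C\delta^{-d/2})$ brackets of size at most $C\delta|P|^{1/2}$.
\end{lemma}

\begin{proof}
Take the simplices from Lemma \ref{lm:simplices}, and put $v_j=|\Delta_j|/|P|$ and $u_j=\delta v_j^{-2/(d+4)}$. If $u_j<1$, use on $\Delta_j$ the brackets of size $u_j|\Delta_j|^{1/2}$ from (F3). This happens for finitely many $j$. If $u_j\geq1$, use the single bracket $[0,1]$, whose size on $\Delta_j$ is also at most $u_j|\Delta_j|^{1/2}$. Assign each point of $P$ to the first simplex that contains it, and use $[0,1]$ on the remaining null set. The combined brackets have squared size at most
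\[
|P|\sum_jv_ju_j^2=|P|\,\delta^2\sum_jv_j^\theta\lesssim|P|\,\delta^2.
\]
Their log cardinality is at most $C\sum_ju_j^{-d/2}=C\delta^{-d/2}\sum_jv_j^\theta\lesssim\delta^{-d/2}$.
\end{proof}

\subsubsection{Normalization and Rounding}
\label{app:rounding}

Theorem \ref{th:entropy} requires bounds on the mean and the covariance matrix. The two lemmas below remove this requirement. In the first, the latent covariance matrix cannot be recovered from rounded data, so we pass to a better conditioned latent vector that generates almost the same observations.

\begin{lemma}
\label{lm:unsplit}
Let $d\geq1$, and let $Z=(W,X)$ have a density in $\F_d$, where either block may be empty. Let $p$ be the density of $Z^\circ=(\lfloor W\rfloor,X)$, with the floor applied to each coordinate. There is an estimator based on $n$ copies of $Z^\circ$ such that $E\,d_H^2(\hat p,p)\lesssim n^{-4/(d+4)}L_d(n)$, uniformly over $\F_d$.
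\end{lemma}

\begin{proof}
We may assume that $n$ is larger than any given constant. Let $\mu$ and $\Sigma$ be the mean and the covariance matrix of $Z$. Let $D$ be the diagonal matrix with ones in the coordinates of $W$ and zeros elsewhere, and let $\Lambda=\Sigma+D$. Matrix inequalities refer to the positive semidefinite order.

First, we estimate $\mu$ and $\Lambda$ from the first half of the sample. Let $\mathcal E$ be the event that the mean $\bar\mu$ and the covariance matrix $\bar\Sigma$ of the latent vectors in this half satisfy
\[
|\Sigma^{-1/2}(\bar\mu-\mu)|\leq1,\qquad\Sigma/2\leq\bar\Sigma\leq2\Sigma.
\]
By (F2) and Chebyshev's inequality, $P(\mathcal E^c)\lesssim1/n$. Let $\hat\mu$ and $\hat\Sigma$ be the corresponding statistics of the observed vectors, and let $\hat\Lambda=\hat\Sigma+D$. For every vector $u$ we have $|u^\top(Z^\circ-Z)|\leq(d\,u^\top Du)^{1/2}$. The sample means of $u^\top Z^\circ$ and $u^\top Z$ differ by at most this amount, and so do their sample standard deviations. Hence, on $\mathcal E$,
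\begin{equation}
\label{eq:Lhat}
c\Lambda\leq\hat\Lambda\leq C\Lambda,\qquad|\Lambda^{-1/2}(\hat\mu-\mu)|\leq C.
\end{equation}

Second, we construct the new latent vector, which is used only in the analysis. Let $\sigma_i$ be the standard deviation of $W_i$, and let $k_i$ be an integer nearest to $\mu_i$. Define
\[
W_i'=\begin{cases}
W_i&\text{if }\sigma_i\geq1/n,\\
k_i+(W_i-k_i)/(n\sigma_i)&\text{if }\sigma_i<1/n\text{ and }|\mu_i-k_i|\leq\sigma_i\sqrt n,\\
\lfloor\mu_i\rfloor+1/2+(W_i-\mu_i)/(n\sigma_i)&\text{otherwise.}
\end{cases}
\]
In the second case, $W_i$ and $W_i'$ lie on the same side of $k_i$, and by Chebyshev's inequality both are within distance $1$ of $k_i$ with probability at least $1-C/n$. In the third case, Chebyshev's inequality shows that both have floor $\lfloor\mu_i\rfloor$ with probability at least $1-C/n$. In all cases, $P(\lfloor W_i'\rfloor\neq\lfloor W_i\rfloor)\lesssim1/n$, $E(W_i'-W_i)^2\leq C$, and the standard deviation of $W_i'$ is at least $1/n$.

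Let $W^*=W'+n^{-2}\xi$, where $\xi$ is an independent standard normal vector, and let $Z^*=(W^*,X)$. Increasing affine changes of single coordinates preserve $\F_d$, and the normal kernel is log-concave and MTP$_2$ in its two arguments. By (F1), the density of $Z^*$ belongs to $\F_d$.

The density of $W_i'$ is unimodal, and by (F2) it is at most $Cn$. The fractional part of $W_i'$ therefore has a density bounded by $1+2Cn$, and so $P(\lfloor W_i^*\rfloor\neq\lfloor W_i'\rfloor)\lesssim n\cdot n^{-2}$. Thus, the density $p^*$ of $(\lfloor W^*\rfloor,X)$ satisfies
\begin{equation}
\label{eq:pstar}
d_H^2(p,p^*)\leq\|p-p^*\|_1\lesssim1/n.
\end{equation}
Let $\mu^*$ and $\Sigma^*$ be the mean and the covariance matrix of $Z^*$. We have $E[u^\top(Z^*-Z)]^2\lesssim u^\top Du$ for every $u$, and $\Sigma^*\geq n^{-4}D$. It follows that
\begin{equation}
\label{eq:Sstar}
cn^{-4}\Lambda\leq\Sigma^*\leq C\Lambda,\qquad|\Lambda^{-1/2}(\mu^*-\mu)|\leq C.
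\end{equation}

Third, we form a finite set of candidates. By \eqref{eq:Lhat} and \eqref{eq:Sstar}, for any first half of the sample in $\mathcal E$, the vector $V=\hat\Lambda^{-1/2}(Z^*-\hat\mu)$ has a mean of norm at most $C$ and a covariance matrix $\Sigma_V$ with $cn^{-4}I\leq\Sigma_V\leq CI$. Round the entries of $\Sigma_V^{-1/2}$ to a grid with a small constant mesh, and round the mean of $V$ to a grid whose mesh is a small multiple of $n^{-2}$. This yields a fixed set $\mathcal T$ of at most $n^C$ invertible affine maps such that, on $\mathcal E$, the density of $T(V)$ belongs to $\F_d^2$ for some $T\in\mathcal T$.

Let $\mathcal N\subset\F_d^2$ be an $\epsilon$-net in $d_H$ with $\log|\mathcal N|\leq H(\epsilon,\F_d^2)$. For each $T\in\mathcal T$ and each member of $\mathcal N$, transform that member by the inverse of $z\mapsto T(\hat\Lambda^{-1/2}(z-\hat\mu))$, and then round down the coordinates of $W$. Let $\mathcal M$ be the resulting set of densities. If $\hat\Lambda$ is singular, let $\mathcal M$ consist of one arbitrary density. On $\mathcal E$, some member of $\mathcal M$ is within $\epsilon$ of $p^*$.

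Finally, apply (F5) to $\mathcal M$ and the second half of the sample. By \eqref{eq:pstar} and the bound on $P(\mathcal E^c)$,
\[
E\,d_H^2(\hat p,p)\lesssim\epsilon^2+\frac{H(\epsilon,\F_d^2)+\log n}{n}.
\]
The choice $\epsilon^2=n^{-4/(d+4)}L_d(n)$ proves the lemma, by Theorem \ref{th:entropy} for $d\geq3$ and by (F6) for $d\leq2$.
\end{proof}

\begin{lemma}
\label{lm:mlemoments}
Let $Z_1,\dots,Z_n$ be a sample from a log-concave density $f_0$ with mean zero and identity covariance matrix. There is a constant $M$ such that the following holds with probability at least $1-C/n$. Every log-concave density $f$ with $\prod_kf(Z_k)\geq\prod_kf_0(Z_k)$ has a mean of norm at most $M$ and a covariance matrix with eigenvalues in $[1/M,M]$.
\end{lemma}

\begin{proof}
Let $\Pn$ denote the sample average. By (F2), $E|Z|^8\leq C$ and $E\log^2f_0(Z)\lesssim\int\sqrt{f_0}\leq C$. Chebyshev's inequality shows that, with probability at least $1-C/n$, we have $\Pn\log f_0\geq-C$ and $\Pn|Z|^4\leq C$, and the sample second moment matrix of $(1,Z)$ is at least $I/2$. On this event, for every unit vector $u$ and every $b\in\R$, H\"older's inequality gives
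\begin{equation}
\label{eq:smallball}
\Pn|u^\top Z-b|\geq\frac{[\Pn(u^\top Z-b)^2]^{3/2}}{[\Pn(u^\top Z-b)^4]^{1/2}}\gtrsim1+|b|.
\end{equation}
Let $f$ have mean $\mu$ and a covariance matrix with eigenvalues $\lambda_j$ and orthonormal eigenvectors $u_j$. By (F2),
\[
\log f(z)\leq C-\sum_{j=1}^d\left[\tfrac12\log\lambda_j+c\lambda_j^{-1/2}|u_j^\top(z-\mu)|\right].
\]
Averaging over the sample and using \eqref{eq:smallball} and $\Pn\log f\geq-C$, we obtain
\[
\sum_{j=1}^d\left[\tfrac12\log\lambda_j+c\lambda_j^{-1/2}(1+|u_j^\top\mu|)\right]\leq C.
\]
Each summand is bounded below by a constant, so each is also bounded above. The function $\tfrac12\log\lambda+c\lambda^{-1/2}$ tends to infinity as $\lambda\to0$ and as $\lambda\to\infty$. Hence, every $\lambda_j$ is bounded above and away from zero, and then every $|u_j^\top\mu|$ is bounded as well.
\end{proof}

\end{document}
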